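# Sharp correlation with half-spaces for noise stable functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Neeman proved that a random restriction of a bounded function has expected correlation with a half-space at least $c(e^{2t}-1)V$, where $V=\operatorname{Var}(P_tf)$. We determine the optimal bound, up to constants that stay bounded as $t\to0$, on the discrete cube and in Gaussian space. For fixed $t$ it is $V^{(1+r)/2}\log^{r/2}(1/V)$, where $r=e^{-2t}$, and half-spaces attain it. We also strengthen their characterization of noise stability: the probability that a restriction is correlated with a half-space can be made arbitrarily close to one.

## 1. Introduction

On $\{-1,1\}^n$ with the uniform measure, or on $\mathbb R^n$ with the standard Gaussian measure $\gamma$, put
$$M(g)=\sup_H|\operatorname{Cov}(g,1_H)|,$$
where $H$ ranges over half-spaces. Let $P_t$ be the Bonami–Beckner or the Ornstein–Uhlenbeck semigroup, respectively. Throughout, $f$ is nonconstant and takes values in $[0,1]$, and
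$$\rho=e^{-t},\qquad r=\rho^2,\qquad V=\operatorname{Var}(P_tf),\qquad L=\log(1/V).$$

On the cube, let $X$ be uniform. A *restriction of rate $p$* is the vector $Z$ obtained by independently setting $Z_i=X_i$ with probability $p$ and $Z_i=0$ otherwise. Coordinates with $z_i=0$ are *free*, and $f_z$ is the function of the free coordinates obtained by fixing the others to $z_i$. We write $W_k(g)=\sum_{|S|=k}\hat g(S)^2$.

In Gaussian space, put $f_{t,y}(x)=f(\rho y+\sqrt{1-r}\,x)$ and let $Y\sim\gamma$.

### Previous results

Benjamini, Kalai and Schramm [1] proved that a monotone Boolean function is noise stable, in the sense that $V$ is bounded below, if and only if it is correlated with a half-space. Mossel and Neeman [8] showed that this fails without monotonicity. They proved that a general function is noise stable if and only if a random restriction is correlated with a half-space with probability bounded away from zero. Quantitatively, for $Z$ of rate $\rho$, their Theorems 3.1 and 2.1 (arXiv numbering) state
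$$\mathbb E M(f_Z)\ge c(e^{2t}-1)V,\qquad \mathbb E M(f_{t,Y})\ge c(e^{2t}-1)V.\tag{1}$$

Their proof bounds $\mathbb EW_1(f_Z)$ from below and uses $M\ge cW_1$. Keller and Klein [6, Theorem 1.8] improved the latter inequality, for Boolean functions, to the sharp bound $M\ge c\sqrt{W_1/\log(e/W_1)}$. This alone does not improve the power of $V$ in (1), because $\mathbb EW_1(f_Z)$ could be carried by rare restrictions. To my knowledge, no power below $1$ has previously been obtained.

### New results

**Theorem 1.** Let $f:\{-1,1\}^n\to[0,1]$, let $Z$ have rate $e^{-t}$, and fix $t_0>0$.

(a) For $0<t\le t_0$, with $c>0$ depending only on $t_0$,
$$\mathbb EM(f_Z)\ \ge\ c\,V^{(1+r)/2}\min\{tL,\ (tL)^{r/2}\}.\tag{2}$$

(b) This is sharp. There is $C=C(t_0)$ such that, for every $t\le t_0$ and $0<v\le r/7$, some half-space indicator has $v\le V\le Cv$ and satisfies the reverse of (2) with constant $C$.

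(c) For $t\ge\log3$, we have $\mathbb EM(f_Z)\ge c\,(e^{2t}V)^{2/3}$ with a universal constant $c>0$.

Parts (a) and (c) together strengthen the first bound in (1) for every $t>0$. Part (c) gives uniformity as $t\to\infty$ and is not claimed to be sharp.

**Theorem 2.** For measurable $f:\mathbb R^n\to[0,1]$ and $0<t\le t_0$,
$$\mathbb EM(f_{t,Y})\ \ge\ c(t_0)\,V^{(1+r)/2}\min\{(tL)^{1/2},\ (tL)^{r/2}\}.\tag{3}$$
Every half-space indicator satisfies the reverse inequality with a constant $C(t_0)$.

The next theorem says that the Benjamini–Kalai–Schramm implication, although false for general functions, holds for nearly all restrictions of any function.

**Theorem 3.** Let $f:\{-1,1\}^n\to[0,1]$ and let $Z$ have any rate $p\in(0,1)$. For all $k\ge1$ and $\delta>0$,
$$\mathbb E\big[W_k(f_Z)\,1_{\{M(f_Z)\le\delta\}}\big]\le C_{k,p}\,\delta^{4^{1-k}}.$$
Consequently, for fixed $p,t,v>0$, the probability that both $\operatorname{Var}(P_tf_Z)\ge v$ and $M(f_Z)\le\delta$ tends to zero as $\delta\to0$, uniformly in $n$ and $f$.

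**Corollary 4.** Suppose $\operatorname{Var}(P_tf)\ge v>0$.

(a) On the cube, there is $K=K(t,v)$ such that, for every rate $p\in(0,1)$ and some $\delta=\delta(t,v,p)>0$,
$$\Pr(M(f_Z)>\delta)\ge1-Kp.$$

(b) In Gaussian space, for every $\alpha>0$ and some $\delta=\delta(t,v,\alpha)>0$,
$$\Pr(M(f_{t,Y})>\delta)\ge1-\alpha.$$

Thus "with probability at least $\epsilon$" in Theorems 1.1 and 1.3 of [8] can be replaced by any prescribed probability below one. The order $p$ of the failure probability in (a) is optimal, by an example from [8]. If $f$ is a dictator on $\{x_1=1\}$ and a long parity on $\{x_1=-1\}$, then $f_Z$ is a parity with probability at least $p/2$.

### Method and tools

For Theorem 1 we represent $P_th$, for an arbitrary $h$, as an average of functions whose level sets are half-spaces in the restricted cube. The representation preserves the sharp hypercontractive moment bound. Adapted changes of measure also appear in work on Talagrand's convolution conjecture [5, 7], but we use no result from those papers.

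Besides the Hoeffding, Berry–Esseen and Gaussian Poincaré inequalities, we use the following standard facts.

- **Bonami's two-point inequality** [9, Chapters 9–10]: $\|1+bX_1\|_s^2\le1+(s-1)b^2$ for $s\ge2$.
- **Burkholder's inequality** [4]: for martingale differences $\Delta_i$ and $1<u<\infty$, $\|\sum\Delta_i\|_u\le C_u\|(\sum\Delta_i^2)^{1/2}\|_u$.
- **Stein's inequality** [10]: for a filtration $(\mathcal F_i)$ and $1<u<\infty$, $\|(\sum\mathbb E[g_i|\mathcal F_i]^2)^{1/2}\|_u\le C_u\|(\sum g_i^2)^{1/2}\|_u$.
- **Subadditivity of entropy** [3]: on a product space, $\operatorname{Ent}(g)\le\sum_i\mathbb E\operatorname{Ent}_i(g)$. Here $\operatorname{Ent}(g)=\mathbb E[g\log(g/\mathbb Eg)]$, and $\operatorname{Ent}_i$ is taken in coordinate $i$.
- **Gaussian isoperimetry** [2]: the $d$-neighbourhood of $A$ has measure at least $\Phi(\Phi^{-1}(\gamma(A))+d)$. We write $\Phi$ and $\varphi$ for the standard normal distribution function and density.

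In Sections 2–6, $Z$ has rate $\rho$, and $\varepsilon$ denotes $\mathbb EM(f_Z)$ or $\mathbb EM(f_{t,Y})$. We put
$$\eta=1-\rho,\qquad\omega=\eta L.$$
Except in the proof of Theorem 1(c), we assume $t\le t_0$, and constants, including those in $\asymp$, may depend on $t_0$. In particular $\eta\asymp t$.

## 2. The mean of a restriction

We identify functions on the cube with their multilinear extensions, so that the mean of $f_z$ is $f(z)$. Put $\xi_i=1_{\{Z_i=0\}}$. Then
$$W_1(f_Z)=\sum_i\xi_i\,\partial_if(Z)^2.$$
The first lemma is a weak form of the Keller–Klein inequality.

**Lemma 5.** If $g:\{-1,1\}^n\to[0,1]$ and $1<u\le2$, then $W_1(g)^{u/2}\le C_uM(g)$.

*Proof.* Choose a linear form $\ell$ with a unit coefficient vector and $\operatorname{Cov}(g,\ell)=W_1(g)^{1/2}$. By Hoeffding's inequality,
$$W_1(g)^{1/2}=\int_{\mathbb R}\operatorname{Cov}(g,1_{\{\ell>b\}})\,db\le\int_{\mathbb R}\min\{M(g),e^{-b^2/2}\}\,db.$$
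The last integrand is at most $M(g)^{1/u}e^{-(1-1/u)b^2/2}$. ∎

**Lemma 6.** Let $F=f(Z)-\mathbb Ef$ and $V_*=\mathbb EF^2$. Then $V\le V_*\le1/4$, and
$$\mathbb E|F|^u\le C_u\,\varepsilon/\eta\quad(1<u\le2),\qquad V_*\log(1/V_*)\le C\varepsilon/\eta.\tag{4}$$

*Proof.* The first claim holds because $V=\sum_{k\ge1}\rho^{2k}W_k(f)$ and $V_*=\sum_{k\ge1}\rho^kW_k(f)$.

Let $\mathcal F_i=\sigma(Z_1,\dots,Z_i)$ and $d_i=\mathbb E[\partial_if(Z)|\mathcal F_{i-1}]$. The martingale differences of $F$ are $Z_id_i$. Set
$$A_i=\sum_{j\le i}d_j^2,\qquad B_i=\sum_{j\le i}\xi_jd_j^2.$$
Since $B_{i-1}\le A_{i-1}$, concavity gives
$$B_i^{u/2}-B_{i-1}^{u/2}\ge\xi_i\big(A_i^{u/2}-A_{i-1}^{u/2}\big).$$
The bracket on the right is $\mathcal F_{i-1}$-measurable. Summing and taking expectations gives $\mathbb EB_n^{u/2}\ge\eta\,\mathbb EA_n^{u/2}$.

Also $\xi_id_i=\mathbb E[\xi_i\partial_if(Z)|\mathcal F_i]$. The Burkholder and Stein inequalities and Lemma 5 now yield
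$$\mathbb E|F|^u\le C_u\mathbb EA_n^{u/2}\le\frac{C_u}\eta\mathbb EB_n^{u/2}\le\frac{C_u}\eta\mathbb EW_1(f_Z)^{u/2}\le\frac{C_u\varepsilon}\eta.$$

For $g=(a+bZ_1)^2$, the inequality $\log x\le x-1$ gives
$$\operatorname{Ent}(g)\le\frac{\operatorname{Var}g}{\mathbb Eg}=\frac{4\rho a^2b^2+\rho\eta b^4}{a^2+\rho b^2}\le4b^2.$$
By subadditivity,
$$\operatorname{Ent}(F^2)\le4\sum_i\mathbb E\,\partial_if(Z)^2=\frac4\eta\mathbb EW_1(f_Z)\le C\varepsilon/\eta.$$
Let $\widetilde{\mathbb E}$ be expectation with density $F^2/V_*$. By Jensen's inequality,
$$\log\frac1{V_*}=\frac{\operatorname{Ent}(F^2)}{V_*}+4\widetilde{\mathbb E}\log|F|^{-1/2}\le\frac{\operatorname{Ent}(F^2)}{V_*}+4\log\frac{\mathbb E|F|^{3/2}}{V_*}.$$
Using $\log x\le x$ and the case $u=3/2$ finishes the proof. ∎

## 3. Representing the noise operator by half-spaces

For $|a|\le1$ and $x\in\{-1,0,1\}$, define
$$\lambda_a(x)=\frac{1+\rho ax}{\sqrt{1+a^2}}\in(0,\sqrt2\,].$$
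Let $U_1,\dots,U_n$ be independent uniform variables on $[0,1]$, independent of $(X,Z)$, and let $\mathcal G=\sigma(Z,U)$. Given $\mathcal G$, the free coordinates of $X$ are still independent uniform bits.

**Lemma 7.** Let $h:\{-1,1\}^n\to\mathbb R$ satisfy $\|h\|_2=1$. There are random variables $a_i\in[-1,1]$, each determined by $(Z_j,U_j)_{j<i}$, and a $\mathcal G$-measurable sign $\chi$, such that
$$P_th(X)=\mathbb E[\chi\Lambda\mid X],\qquad\text{where }\ \Lambda=\prod_{i=1}^n\lambda_{a_i}(X_i).$$

*Proof.* Let $H_i(y_1,\dots,y_i)=\|h(y_1,\dots,y_i,\cdot)\|_2$. The two values of $H_i$ at $y_i=\pm1$ are nonnegative and have mean square $H_{i-1}^2$. Hence
$$H_i=H_{i-1}\frac{1+a_iy_i}{\sqrt{1+a_i^2}}$$
for some $a_i=a_i(y_{<i})\in[-1,1]$. It follows that
$$|h(y)|=\prod_i\frac{1+a_iy_i}{\sqrt{1+a_i^2}}.\tag{5}$$

Consider the Markov kernel on $\{-1,1\}$ given by
$$Q_a(y|x)=\frac{(1+ay)(1+\rho xy)}{2(1+\rho ax)}.$$
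The mean of $y$ under this kernel is
$$\frac{a+\rho x}{1+\rho ax}=\alpha+\rho\beta x,\qquad\alpha=\frac{a(1-r)}{1-ra^2},\qquad\beta=\frac{1-a^2}{1-ra^2}\in[0,1].$$
In particular $|\alpha|\le1-\rho\beta$.

Because $\beta\le1$, we can sample from $Q_a(\cdot|X_i)$ using only $Z_i$ and $U_i$. If $Z_i\ne0$, output $Z_i$ with probability $\beta$. In all remaining cases, output a fresh bit of mean $\alpha/(1-\rho\beta)$.

Generate bits $Y_1,\dots,Y_n$ successively in this way, with $a_i=a_i(Y_{<i})$. They are $\mathcal G$-measurable. By (5),
$$\Pr(Y=y\mid X=x)\prod_i\lambda_{a_i}(x_i)=\prod_iQ_{a_i}(y_i|x_i)\lambda_{a_i}(x_i)=|h(y)|\prod_i\frac{1+\rho x_iy_i}2.$$
The last product is the kernel of $P_t$. Take $\chi=\operatorname{sgn}h(Y)$ and sum over $y$. ∎

**Lemma 8.** Put $q=1+1/r$ and $\bar\Lambda=\mathbb E[\Lambda|\mathcal G]$. There is $c_0=c_0(t_0)\in(0,1/2]$ such that, with $s=q+c_0\eta$,
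$$\mathbb E\bar\Lambda^s\le1,\qquad\mathbb E(\Lambda-K)_+\le\frac{CK^{-1/r}}{\sqrt{1+\eta\log K}}\quad(K\ge1).$$

*Proof.* **One coordinate.** Write $\nu=c_0\eta$ and $m_u(a)=\mathbb E\lambda_a(X_1)^u$. Bonami's inequality gives $m_q(a)\le1$ and, if $c_0$ is small enough,
$$m_s(a)\le(1+\nu a^2)^{s/2}\le1+\eta a^2/2.\tag{6}$$

We need a better bound when $\rho|a|$ is close to $1$. As a function of $(\rho,a)$, with $q=1+\rho^{-2}$, the quantity $m_q(a)$ is $C^1$ on $[1/2,1]\times[0,1]$. It equals $1$ when $\rho=1$, and its $\rho$-derivative at $(1,1)$ is $1-\log2>1/4$. It is also even in $a$. So there is a universal $\zeta\in(0,1/2)$ such that $m_q(a)\le1-\eta/4$ whenever $\rho|a|>1-\zeta$. For such $a$,
$$m_s(a)\le2^{\nu/2}(1-\eta/4)\le1.\tag{7}$$

**Moments.** Call coordinate $i$ *regular* if $\rho|a_i|\le1-\zeta$, and put
$$A=\sum_{i\text{ regular}}\xi_ia_i^2.$$
Note that $\bar\Lambda=\prod_i\lambda_{a_i}(Z_i)$. We claim that
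$$\mathbb E\Lambda^q\le1,\qquad\mathbb E\bar\Lambda^s\le1,\qquad\mathbb E[\Lambda^se^{-A}]\le1.\tag{8}$$
Each random variable in (8) is a product over $i$. It suffices to show that its $i$th factor has expectation at most $1$ given $(X_j,Z_j,U_j)_{j<i}$. Under this conditioning $a=a_i$ is fixed, and $X_i$ and $\xi_i$ are independent.

- For the first product, the expectation is $m_q(a)\le1$.
- For the second, it is $\rho m_s(a)+\eta(1+a^2)^{-s/2}$. This is at most $1$ by (6) and $(1+a^2)^{-1}\le1-a^2/2$.
- For the third, it is $m_s(a)(\rho+\eta e^{-a^2})\le(1+\eta a^2/2)(1-\eta a^2/2)\le1$ if $i$ is regular. Otherwise (7) applies.

**Tails.** Condition on $\mathcal G$ and reweight by $\Lambda^q/\mathbb E[\Lambda^q|\mathcal G]$. The free bits remain independent. For each free regular coordinate, both values have probability at least $c$. Thus $\log\lambda_{a_i}(X_i)$ is bounded in absolute value by $C$ and has variance at least $ca_i^2$.

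Apply Berry–Esseen to these coordinates, with the others fixed. Under the reweighted law, $\log\Lambda$ lies in any given unit interval with probability at most $C/\sqrt{1+A}$. Summing over consecutive unit intervals above $\log K$ gives
$$\Pr(\Lambda>K\mid\mathcal G)\le\mathbb E[\Lambda^q|\mathcal G]\,K^{-q}\sum_{j\ge0}\frac{Ce^{-qj}}{\sqrt{1+A}}.$$
Use this on the event $A>\frac\nu2\log K$. On the complementary event, use Markov's inequality and the last bound in (8). The result is
$$\Pr(\Lambda>K)\le\frac{CK^{-q}}{\sqrt{1+\frac\nu2\log K}}+K^{-q-\nu/2}\le\frac{CK^{-q}}{\sqrt{1+\eta\log K}}.$$
Integrating this tail bound proves the lemma, since $q-1=1/r$. ∎

## 4. Lower bounds on the cube

**Proof of Theorem 1(a).** Apply Lemma 7 to $h=(P_tf-\mathbb Ef)/\sqrt V$. Since $P_t$ is self-adjoint,
$$\sqrt V=\mathbb E[(f(X)-\mathbb Ef)\chi\Lambda]=\mathbb E[\chi\operatorname{Cov}(f(X),\Lambda\mid\mathcal G)]+\mathbb E[\chi F\bar\Lambda].$$
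Given $\mathcal G$, the function $\log\Lambda$ is a sum of functions of single bits, so it is affine in the free bits. Every set $\{\Lambda>b\}$ is therefore a half-space. Write
$$\Lambda=\int_0^K1_{\{\Lambda>b\}}\,db+(\Lambda-K)_+.$$
Lemma 8 and Hölder's inequality give, for $K\ge1$ and $s'=s/(s-1)$,
$$\sqrt V\le K\varepsilon+\frac{CK^{-1/r}}{\sqrt{1+\eta\log K}}+\|F\|_{s'}.\tag{9}$$
Let $R=R(t_0)\ge1$ be a large constant, chosen below.

**Case $\omega\le R$.** The function $x\log(1/x)$ increases on $(0,1/4]$, and $V^{(1-r)/2}\ge e^{-\omega}$. By Lemma 6,
$$\varepsilon\ge c\eta VL\ge ce^{-R}\,\omega V^{(1+r)/2}.$$
This implies (2).

**Case $\omega>R$.** We may assume that
$$\varepsilon\le V^{(1+r)/2}\omega^{r/2},\tag{10}$$
since otherwise (2) holds. We first bound the last term in (9), with constants that do not depend on $R$.

By (4) and (10),
$$V_*\le C\varepsilon L/\omega\le CV^{1/2}L\le V^{1/4}$$
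if $R$ is large, because $L\ge R$. So $\log(1/V_*)\ge L/4$, and (4) improves to $V_*\le C\varepsilon/\omega\le C\varepsilon$.

Let $u\in(1,2)$ be the exponent conjugate to $2+e^{2t_0}$. Then $u\le s'<2$. Since $2-s'\le s-2\le C\eta$, we can write $s'=\theta u+2(1-\theta)$ with $0<\theta\le\min\{1,C\eta\}$. Hölder's inequality and (4) give
$$\mathbb E|F|^{s'}\le(\mathbb E|F|^u)^\theta V_*^{1-\theta}\le C\eta^{-C\eta}\varepsilon\le C\varepsilon.$$
Moreover,
$$\frac1{s'}=\frac1{1+r}+\Big(\frac1q-\frac1s\Big)\ge\frac1{1+r}+c\eta.$$
Together with (10), this shows that
$$\|F\|_{s'}\le C\sqrt V\,e^{-c\omega}\sqrt\omega\le\sqrt V/3,$$
once $R$ is large enough.

Now take $K=B(V\omega)^{-r/2}$, where $B\ge1$. Since $V\omega\le VL\le V^{1/2}$, we have $\log K\ge rL/4$. The middle term of (9) is therefore at most
$$CB^{-1/r}\sqrt{V\omega}\big/\sqrt\omega\le\sqrt V/3$$
for a large enough $B=B(t_0)$. Hence $K\varepsilon\ge\sqrt V/3$, that is,
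$$\varepsilon\ge\frac1{3B}V^{(1+r)/2}\omega^{r/2}.\qquad∎$$

**Proof of Theorem 1(c).** For $\rho\le1/3$,
$$\mathbb E(a+bZ_1)^4=a^4+6\rho a^2b^2+\rho b^4\le(a^2+b^2)^2.$$
The usual tensorization by Minkowski's inequality gives $\|h(Z)\|_4\le\|h(X)\|_2$ for multilinear $h$. Since $h(Z)=\mathbb E[h(X)|Z]$, duality gives $\|\mathbb E[G(Z)|X]\|_2\le\|G(Z)\|_{4/3}$ for every function $G$.

Also $\eta P_t\partial_if(X)=\mathbb E[\xi_i\partial_if(Z)|X]$. By Jensen's inequality and Lemma 5,
$$\eta\sqrt{V/r}\le\eta\Big(\sum_i\|P_t\partial_if\|_2^2\Big)^{1/2}\le\big\|\mathbb E[W_1(f_Z)^{1/2}|X]\big\|_2\le\|W_1(f_Z)^{1/2}\|_{4/3}\le C\varepsilon^{3/4}.$$
Here $C$ is universal and $\eta\ge2/3$. ∎

## 5. The Gaussian lower bound

For $0<\mu\le1/2$, let $\Gamma(\mu)=\mathbb E(P_t1_H)^2$, where $H=\{x_1>b\}$ has measure $\mu$. Define
$$\Theta(v)=v^{(1+r)/2}\big(1+\eta\log(1/v)\big)^{r/2}.$$
On $(0,1]$, the function $\Theta$ increases and $\Theta(v)/v$ decreases, so $v\asymp v'$ implies $\Theta(v)\asymp\Theta(v')$. Up to constants, the right sides of (2) and (3) are, respectively,
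$$\min\{1,\omega\}\,\Theta(V)\qquad\text{and}\qquad\min\{1,\sqrt\omega\}\,\Theta(V).$$

**Lemma 9.** We have $\mu\asymp\Theta(\Gamma(\mu))$ and $\Gamma(\mu)-\mu^2\asymp\Gamma(\mu)$. Also,
$$\mu-\Gamma(\mu)\le C\mu\min\{1,\sqrt{\eta\log(1/\mu)}\}.$$

*Proof.* The quantity $\Gamma(\mu)$ is the probability that two standard normals with correlation $r$ both exceed $b$. Splitting according to which one is smaller gives
$$\Gamma(\mu)=2\int_b^\infty\varphi(x)\Phi(-\beta x)\,dx,\qquad\beta^2=\frac{1-r}{1+r}\asymp\eta.\tag{11}$$
Recall that $\Phi(-x)\asymp e^{-x^2/2}/(1+x)$ for $x\ge0$. Monotonicity bounds (11) from above, and integration over $[b,b+1/(1+b)]$ bounds it from below. We obtain
$$\Gamma(\mu)\asymp\mu\Phi(-\beta b)\asymp\mu^{1+\beta^2}\frac{(1+b)^{\beta^2}}{1+\beta b}\asymp\mu^{2/(1+r)}\big(1+\eta\log(1/\mu)\big)^{-r/(1+r)}.$$
The last step uses $\beta(1+b)\le1+\beta b\le1+b$ and $\beta^{\beta^2}\asymp1$. Since $\mu^2\le\Gamma(\mu)\le\mu$, the first claim follows.

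The first Hermite coefficient gives $\Gamma(\mu)-\mu^2\ge r\varphi(b)^2\ge c\mu^2$, which proves the second claim. Finally, (11) and $1-2\Phi(-x)\le x$ give $\mu-\Gamma(\mu)\le\min\{\mu,\beta\varphi(b)\}$, which proves the third. ∎

Put $\sigma=\sqrt{1-r}$, $\kappa=\rho/\sigma$ and $m(y)=M(f_{t,y})$. In this section, $F$ denotes $P_tf$ minus its median.

**Lemma 10.** With $d=\kappa|y-y'|$,
$$|F(y')-F(y)|\le\Phi\big(\Phi^{-1}(m(y))+d\big).\tag{12}$$
If $d\le1$, then also
$$|F(y')-F(y)|\le2m(y)+2m(y').\tag{13}$$

Inequality (12) is in the spirit of Wang's dimension-free Harnack inequality [11].

*Proof.* Let $\gamma_y=N(\rho y,\sigma^2I)$ and $D=d\gamma_{y'}/d\gamma_y$. The superlevel sets of $D$ are half-spaces. Under $\gamma_y$, the variable $D$ has the law of $e^{dN-d^2/2}$, with $N$ standard normal. Hence
$$|F(y')-F(y)|=|\operatorname{Cov}_{\gamma_y}(f,D)|\le\int_0^\infty\min\{m(y),\gamma_y(D>b)\}\,db.$$
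The integral equals $\mathbb E[e^{dN-d^2/2};\,N>-\Phi^{-1}(m(y))]$, which is the right side of (12).

The measure $\gamma_y\wedge\gamma_{y'}$ has mass $w=2\Phi(-d/2)$, and $w\ge1/2$ if $d\le1$. Its density with respect to $\gamma_y$ is $\int_0^11_{\{D>b\}}\,db$. Therefore
$$\Big|\int f\,d(\gamma_y\wedge\gamma_{y'})-wP_tf(y)\Big|\le m(y).$$
The same holds with $y$ and $y'$ exchanged, and (13) follows. ∎

**Proof of (3).** *Step 1: an $L^1$ estimate.* For $b>0$, define
$$A_b=\{F-2m>b\},\qquad B_b=\{F+2m>b\},\qquad\pi_b=\gamma(F>b)\le1/2.$$
Then $A_b\subset\{F>b\}\subset B_b$. By (13), $B_b$ contains the $\sigma$-neighbourhood of $A_b$.

If $\gamma(A_b)\le\pi_b/2$, then $\gamma(B_b\setminus A_b)\ge\pi_b/2$. Otherwise, isoperimetry gives $\gamma(B_b\setminus A_b)\ge c\sigma\pi_b\sqrt{\log(1/\pi_b)}$. Since $\int_0^\infty\gamma(B_b\setminus A_b)\,db\le4\varepsilon$ and $\sigma^2\asymp\eta$,
$$\int_0^\infty\pi_b\min\{1,\sqrt{\eta\log(1/\pi_b)}\}\,db\le C\varepsilon.\tag{14}$$
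The same holds for $-F$. In particular $\varepsilon>0$.

Put $\tau=\sqrt V/2$. If $\pi_\tau>V^{r/4}$ for either $F$ or $-F$, integrate (14) over $(0,\tau)$. This gives
$$\varepsilon\ge c\sqrt\eta\,V^{1/2+r/4}\ge c\sqrt\omega\,V^{(1+r)/2},$$
and (3) holds. Otherwise, integrate over $(\tau,\infty)$ to obtain
$$\mathbb E(|F|-\tau)_+\le C\varepsilon/\min\{1,\sqrt\omega\}.\tag{15}$$

*Step 2: comparison with a half-space.* Define
$$G=\min\{1/2,\ (|F|-\tau)_++m+\varepsilon\},\qquad g(y')=\inf_y\{\Phi^{-1}(G(y))+\kappa|y-y'|\}.$$
The function $g$ is finite and $\kappa$-Lipschitz, and $\Phi(g)\le G$. For all $y,y'$,
$$|F(y')|\le\tau+2\Phi\big(\Phi^{-1}(G(y))+\kappa|y-y'|\big).$$
Indeed, if $G(y)=1/2$, the right side is at least $1$. Otherwise $|F(y)|\le\tau+G(y)$ and $m(y)\le G(y)$, so (12) applies. Thus $|F|\le\tau+2\Phi(g)$. Since $\|F\|_2\ge\sqrt V$,
$$\mathbb E\Phi(g)^2\ge V/16.$$

Let $\mu=\mathbb E\Phi(g)\le1/2$. Isoperimetry, applied to the sublevel sets of $g$, shows that $g$ has the law of $g^*(N)$ for a nondecreasing $\kappa$-Lipschitz function $g^*$. Set
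$$h_1(x)=\Phi\big(\kappa x+\Phi^{-1}(\mu)/\sigma\big),\qquad h_2(x)=\Phi(g^*(x)).$$
Here $h_1=P_t1_H$ for a half-line $H$ of measure $\mu$. The difference $h_1-h_2$ has Gaussian mean zero and changes sign at most once, from negative to positive. The sum $h_1+h_2$ is increasing. Hence $\mathbb E[(h_1-h_2)(h_1+h_2)]\ge0$, that is, $\mathbb E\Phi(g)^2\le\Gamma(\mu)$.

By Lemma 9 and (15),
$$c\,\Theta(V)\le\mu\le\mathbb EG\le C\varepsilon/\min\{1,\sqrt\omega\}.\qquad∎$$

## 6. Sharpness

For a $\{0,1\}$-valued function $g$, we have $M(g)\le\mathbb E(g-\mathbb Eg)_+=\operatorname{Var}g$.

**Gaussian space.** Let $f$ be the indicator of a half-space of measure $\mu$. By complementation, assume $\mu\le1/2$. Then $V=\Gamma(\mu)-\mu^2$, and Lemma 9 gives
$$\varepsilon\le\mathbb E\operatorname{Var}(f_{t,Y})=\mu-\Gamma(\mu)\le C\min\{1,\sqrt\omega\}\,\Theta(V).$$
This completes the proof of Theorem 2.

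**The cube, when $\eta\log(1/v)\ge1$.** Since $\Gamma(1/2)-1/4=\arcsin(r)/(2\pi)>1.1v$, we can choose $\mu$ with $\Gamma(\mu)-\mu^2=1.1v$. Let $f$ be the indicator of
$$\Big\{x:\ n^{-1/2}\sum_ix_i\le\Phi^{-1}(\mu)\Big\}.$$
By the two-dimensional central limit theorem, $V\to1.1v$ and $\mathbb Ef\to\mu$ as $n\to\infty$. For large $n$ we therefore have $\omega\ge c$ and $\varepsilon\le\mathbb Ef\le C\Theta(V)$.

**The cube, when $\eta\log(1/v)<1$.** Let $f$ be the indicator of $\{x_1=\dots=x_k=1\}$, which is a half-space. Then
$$V=4^{-k}\big((1+r)^k-1\big)\asymp\Big(\frac{1+r}4\Big)^k,\qquad\varepsilon\le\mathbb E\operatorname{Var}f_Z=2^{-k}\big(1-(1-\eta/2)^k\big)\le\eta k2^{-k}.$$
Choose the largest $k\ge1$ for which $V\ge v$. Then $V\asymp v$, $k\le2L$ and $\eta k\le2$. It follows that $((1+r)/2)^k\ge e^{-2\eta k}\ge e^{-4}$, so $2^{-k}\le CV$. Hence $\varepsilon\le C\omega V\le C\omega\,\Theta(V)$, with $\omega\le1$.

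This completes the proof of Theorem 1(b). ∎

## 7. Nearly all stable restrictions are correlated with half-spaces

In this section $Z$ has rate $p$. We set $\hat f_z(S)=0$ if $S$ contains a fixed coordinate, so that
$$\hat f_z(S)=1_{\{z_S=0\}}\,\partial_Sf(z).$$

Fixing one coordinate increases $M$ by a factor of at most $4$. To see this, let $E=\{x_i=b\}$ and let $H$ be a half-space in the other coordinates. Then $H\cap E$ is a half-space of the cube, and
$$\operatorname{Cov}(g|_E,1_H)=2\operatorname{Cov}(g,1_{H\cap E})-2\Pr(H)\operatorname{Cov}(g,1_E).\tag{16}$$

**Proof of Theorem 3.** We use induction on $k$, with constants depending on $k$ and $p$. The case $k=1$ is Lemma 5. Assume the claim for $k$, with exponent $\alpha=4^{1-k}$.

Let $z^{i\pm}$ be $z$ with coordinate $i$ set to $\pm1$. Define the Euclidean vectors
$$G(z)=(\hat f_z(S))_{|S|=k},\qquad D_i(z)=\tfrac12\big(G(z^{i+})-G(z^{i-})\big),\qquad N(z)=\sum_iz_iD_i(z).$$
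The vector $D_i(z)$ does not depend on $z_i$. Its $S$-entry is $\partial_{S\cup\{i\}}f(z)$ if $i\notin S$ and $z_S=0$, and is zero otherwise. With $Q(z)=\sum_{|T|=k+1}\partial_Tf(z)^2$, we have
$$\sum_{i:z_i=0}|D_i(z)|^2=(k+1)W_{k+1}(f_z),\qquad\sum_i|D_i(z)|^2\le(k+1)Q(z).\tag{17}$$

*Two moment bounds.* The $S$-entry of $N(z)$ is $1_{\{z_S=0\}}\sum_{R\supset S}(|R|-k)\hat f(R)z^{R\setminus S}$. Orthogonality of the monomials gives
$$\mathbb E|N(Z)|^2\le\sum_{j>k}\binom jk(j-k)^2p^{j-k}W_j(f)\le C.$$

We also claim that $\mathbb EQ(Z)^2\le C$. Fix $T,T'$ of size $k+1$, put $J=T\cup T'$, and let $z^J$ be $z$ with the coordinates in $J$ set to zero. Expanding in those coordinates and applying Cauchy–Schwarz gives
$$\partial_Tf(z)^2\le2^{k+1}\sum_{T\subset R\subset J}\hat f_{z^J}(R)^2,$$
and likewise for $T'$. The vector $Z^J$ has the law of $Z$ conditioned on $Z_J=0$, an event of probability at least $(1-p)^{2k+2}$. Multiply the two bounds, take expectations and sum over $T,T'$. Each pair $R,R'$ occurs at most $2^{4k+4}$ times. Therefore
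$$\mathbb EQ(Z)^2\le C\,\mathbb E\Big(\sum_R\hat f_Z(R)^2\Big)^2\le C.$$

*Small values of $G$.* Fix $\tau>0$ and put $\psi(x)=x/\max\{|x|,\tau\}$. This map is the gradient of a convex function, so $\langle\psi(x)-\psi(x'),x-x'\rangle\ge0$. Averaging over $Z_i$ in the $i$th term gives
$$\frac p2\sum_i\mathbb E\big\langle\psi(G(Z^{i+}))-\psi(G(Z^{i-})),D_i(Z)\big\rangle=\mathbb E\langle\psi(G(Z)),N(Z)\rangle\le C.$$
Each inner product on the left is nonnegative. It equals $2|D_i|^2/\tau$ when both $|G(Z^{i\pm})|\le\tau$. Hence
$$\sum_i\mathbb E\big[|D_i(Z)|^2;\ \max_\pm|G(Z^{i\pm})|\le\tau\big]\le C\tau.\tag{18}$$

*Large values of $G$.* Let $B=\{z:M(f_z)\le4\delta,\ |G(z)|>\tau\}$. The induction hypothesis gives $\Pr(Z\in B)\le C\delta^\alpha/\tau^2$. By (17) and Cauchy–Schwarz,
$$\sum_i\sum_\pm\mathbb E\big[|D_i(Z)|^21_B(Z^{i\pm})\big]\le\frac{2(k+1)}p\mathbb E[Q(Z)1_B(Z)]\le\frac{C\delta^{\alpha/2}}\tau.\tag{19}$$

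Suppose $M(f_z)\le\delta$ and $z_i=0$. By (16), either both $|G(z^{i\pm})|\le\tau$, or one of $z^{i\pm}$ lies in $B$. Combining (17)–(19),
$$\mathbb E[W_{k+1}(f_Z);\,M(f_Z)\le\delta]\le C(\tau+\delta^{\alpha/2}/\tau).$$
Taking $\tau=\delta^{\alpha/4}$ completes the induction.

For the last assertion of the theorem, choose $k_0$ with $e^{-2tk_0}\le v/2$. Every $[0,1]$-valued $g$ with $\operatorname{Var}(P_tg)\ge v$ satisfies
$$W_k(g)\ge w:=v/(2k_0)\quad\text{for some }1\le k\le k_0.\tag{20}$$
Now apply Markov's inequality for each such $k$. ∎

**Proof of Corollary 4(a).** Choose $k$ and $w$ as in (20) for $f$. By enlarging $K$, we may assume $(k_0+1)p\le1$. Since $\binom{k+j}j\le(k+1)^j$,
$$\mathbb E\sum_{|S|=k}\big(\hat f_Z(S)-\hat f(S)\big)^2\le kpW_k(f)+\sum_{j\ge1}\binom{k+j}jp^jW_{k+j}(f)\le\frac{(k+1)p}4.$$
If $W_k(f_Z)<w/4$, the sum inside the expectation exceeds $w/4$. Thus
$$\Pr(W_k(f_Z)<w/4)\le(k+1)p/w.$$
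By Theorem 3, we can choose $\delta=\delta(t,v,p)$ so that the event $\{W_k(f_Z)\ge w/4,\ M(f_Z)\le\delta\}$ has probability at most $p$. Adding the two probabilities proves the claim. ∎

**Proof of Corollary 4(b).** Use the notation of Section 5, and suppose that $B=\{m\le\delta\}$ has measure greater than $\alpha$. Differentiating the Gaussian kernel bounds the first and second directional derivatives of $F$ by $\kappa$ and $2\kappa^2$, respectively.

For $R>0$, put $\theta=\Phi(\Phi^{-1}(\delta)+\kappa(R+1))$. If $y$ is within distance $R$ of $B$, then (12) shows that $F$ oscillates by at most $2\theta$ on the unit ball around $y$. Taylor's formula with step $\sqrt\theta$ gives $|\nabla F(y)|\le(2+\kappa^2)\sqrt\theta$. The Poincaré and isoperimetric inequalities now yield
$$v\le\mathbb E|\nabla F|^2\le(2+\kappa^2)^2\theta+\kappa^2\big(1-\Phi(\Phi^{-1}(\alpha)+R)\big).$$
Choosing first $R$ large and then $\delta$ small gives a contradiction. ∎
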